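\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dk}{\partial_{k+1}}

\title[Macaulay defects in smooth approximation]{A short proof of the Macaulay defect bound in smooth approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hakavuori proved that well-separated spheres in the boundary of a simplicial polytope force a gap in Macaulay's inequalities for its $g$-vector, and deduced the second half of Kalai's conjecture on polytopes approximating a smooth convex body. We give a short proof of the same bound under a weaker hypothesis, and of its consequence for smooth bodies. The idea is to attach a variable to each sphere, identify these variables, and apply Macaulay's theorem to the result.
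\end{abstract}
\maketitle

\section{Introduction}

The $g$-theorem \cite{BilleraLee,Stanley} describes the $g$-vectors of simplicial polytopes through Macaulay's inequalities for Hilbert functions. These inequalities come from a problem on monomials. The \emph{shadow} $\partial\cF$ of a set $\cF$ of degree-$i$ monomials consists of their divisors of degree $i-1$. Write $\partial_i(a)$ for the least size of the shadow of $a$ monomials of degree $i$; this is a nondecreasing function of $a$. Macaulay's theorem \cite{Macaulay} says that the $a$ lexicographically smallest monomials attain the minimum. Explicitly, $\partial_i(0)=0$, and
\[
 \partial_i\Biggl(\sum_{r=j}^i\binom{a_r}{r}\Biggr)=\sum_{r=j}^i\binom{a_r-1}{r-1}
 \qquad\text{for } a_i>\dots>a_j\geq j\geq1.
\]
For a simplicial $d$-polytope $P$ and $1\leq k\leq\lfloor d/2\rfloor-1$, the $g$-theorem asserts the nonnegativity of the \emph{Macaulay defect}
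\[
 \delta_k(P):=g_k(P)-\dk\bigl(g_{k+1}(P)\bigr).
\]
The defect vanishes for cyclic polytopes, however many vertices they have. Kalai expected polytopes near a smooth body to behave differently.

\begin{conjecture}[Kalai \cite{Kalai}]\label{conj:kalai}
If simplicial $d$-polytopes $P_n$ tend to a $C^1$ convex body $K\subseteq\RR^d$ in the Hausdorff metric, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g_k(P_n)\to\infty$ for $1\leq k\leq\lfloor d/2\rfloor$;
\item $\delta_k(P_n)\to\infty$ for $1\leq k\leq\lfloor d/2\rfloor-1$.
\end{enumerate}
\end{conjecture}

Adiprasito--Nevo--Samper \cite{ANS} settled part~(i). Hakavuori \cite{Hakavuori} recently derived part~(ii) from a combinatorial lower bound on $\delta_k$. Our aim is a simpler proof of this bound and of part~(ii).

For a set $W$ of vertices of a simplicial complex $\Delta$, let $\Delta_W$ be the induced subcomplex, and let $\Nbd[W]$ consist of $W$ and all its neighbors in the graph of $\Delta$. Homology has real coefficients throughout.

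\begin{theorem}\label{mainthm}
Let $\Delta$ be the boundary complex of a simplicial $d$-polytope $P$, and let $1\leq k\leq\lfloor d/2\rfloor-1$. Suppose that $W_1,\dots,W_s$ are sets of vertices such that $\widetilde H_{k-1}(\Delta_{W_i})\neq0$ for all $i$ and the sets $\Nbd[W_i]$ are pairwise disjoint. Then
\[
 g_k(P)-\dk\bigl(g_{k+1}(P)\bigr)\geq s-\dk(s).
\]
\end{theorem}

The main theorem of Hakavuori \cite[Theorem~2]{Hakavuori} is the special case in which $W_i$ is the vertex set of a \emph{homologically full} $(k-1)$-sphere, meaning one whose class in $\widetilde H_{k-1}(\Delta_{W_i})$ is nonzero, and the larger sets $\Nbd[\Nbd[W_i]]$ are pairwise disjoint.

The proof has two steps, both in the algebra $A$ whose Hilbert function is the $g$-vector. Each $W_i$ supports a linear form $y_i$, chosen so that $y_1^k,\dots,y_s^k$ are linearly independent (Lemma~\ref{lem:local}). We then regard the $y_i$ as additional variables, take a monomial basis of $A$ containing all $y_i^k$, and merge these variables into one (Lemma~\ref{lem:merge}). Since the $W_i$ are far apart, only pure powers collide. We can therefore trade the pure powers for a lexicographic segment, which saves $s-\dk(s)$ monomials in degree $k$ and loses none in degree $k+1$.

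The proof in \cite{Hakavuori} also passes to monomials, but it uses the initial monomials of local affine stresses, which need not be pure powers. It splits $\delta_k$ into three terms and bounds the last by a shadow estimate that rests on an inequality of \'Abrego--Fern\'andez-Merchant--Llano \cite{AFML}. The stresses come from \cite[Lemma~4.6]{ANS}. Here none of these steps is needed: Theorem~\ref{mainthm} is deduced directly from Macaulay's theorem and the algebraic form of the $g$-theorem.

For Conjecture~\ref{conj:kalai}(ii), we read the sets $W_i$ off the normal fan of $P_n$ (Lemma~\ref{lem:separated}). Section~\ref{sec:matroid} shows that the merging argument also gives the application to matroids in \cite{Hakavuori}.

\section{Shadows and standard monomials}

This section contains all the counting. Merging distant variables is modeled on the identification of distant vertices in Walkup's handle addition \cite{Walkup}. The device of attaching a lexicographic segment along one variable is borrowed from the proof of \cite[Lemma~3(ii)]{Hakavuori}.

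\begin{lemma}\label{lem:merge}
Let $A$ be a commutative graded $\RR$-algebra generated by $x_1,\dots,x_n\in A_1$, and let $k,s\geq1$. Suppose that $y_1,\dots,y_s\in A_1$ satisfy:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $y_1^k,\dots,y_s^k$ are linearly independent;
\item $y_iy_j=0$ for $i\neq j$;
\item for each $v$, there is at most one $i$ with $x_vy_i\neq0$.
\end{enumerate}
Then $\dim A_k-\dk(\dim A_{k+1})\geq s-\dk(s)$.
\end{lemma}

\begin{proof}
Order the monomials in indeterminates
\[
 Y_1\prec\dots\prec Y_s\prec X_1\prec\dots\prec X_n
\]
lexicographically, and evaluate them in $A$ by $Y_i\mapsto y_i$ and $X_v\mapsto x_v$. A monomial is \emph{standard} if its value is not in the span of the values of the smaller monomials of the same degree. The standard monomials give a basis of $A$. Their divisors are standard, since multiplication preserves the order.

A monomial smaller than $Y_i^k$ involves no $X_v$, so by (b) it is a pure power or has value zero. By (a), every $Y_i^k$ is therefore standard. Let $\cM_j$ be the set of standard monomials of degree $j$ that involve some $X_v$. The other standard monomials are powers of the $Y_i$, so
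\[
 |\cM_k|=\dim A_k-s,\qquad |\cM_{k+1}|\geq\dim A_{k+1}-s.
\]

Let $\varphi$ substitute $Y_1$ for every $Y_i$. This map is injective on $\cM_{k+1}$. Indeed, if $m\in\cM_{k+1}$ is divisible by $X_v$, then any $Y_i$ dividing $m$ has $x_vy_i\neq0$, so (c) recovers $i$ from $v$.

Let $\cC$ consist of the $s$ smallest monomials of degree $k+1$. These involve no $X_v$ and include $Y_1^{k+1}$, and $|\partial\cC|=\dk(s)$ by Macaulay's theorem. The disjoint union $\cF:=\varphi(\cM_{k+1})\sqcup\cC$ has at least $\dim A_{k+1}$ elements. Every monomial in the shadow of $\varphi(\cM_{k+1})$ is the image under $\varphi$ of a standard monomial of degree $k$, so it either lies in $\varphi(\cM_k)$ or equals $Y_1^k\in\partial\cC$. Hence
\[
 \dk(\dim A_{k+1})\leq|\partial\cF|\leq|\cM_k|+|\partial\cC|=\dim A_k-s+\dk(s).\qedhere
\]
\end{proof}

\section{Local linear forms and separated cycles}

We now turn homology into linear forms, and then find homology in polytopes close to a smooth body. Only the first of these tasks is needed for Theorem~\ref{mainthm}.

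Fix $1\leq k\leq\lfloor d/2\rfloor-1$. Let $P$ be a simplicial $d$-polytope with boundary complex $\Delta$ and vertex set $V$. Put $x_F:=\prod_{v\in F}x_v$, and let
\[
 R:=\RR[x_v:v\in V]/(x_F:F\notin\Delta)
\]
be the Stanley--Reisner ring. We use the $g$-theorem in its algebraic form, which combines the Cohen--Macaulay property \cite{Reisner} with the hard Lefschetz theorem \cite{Stanley,McMullen}; see \cite[Section~2.2]{MNZ}. It provides $\theta_1,\dots,\theta_{d+1}\in R_1$ with the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item For each $j$, multiplication by $\theta_j$ on $R/(\theta_1,\dots,\theta_{j-1})$ is injective from degree $k$ to degree $k+1$.
\item With $\Theta:=(\theta_1,\dots,\theta_{d+1})$, the algebra $A:=R/\Theta$ has $\dim A_i=g_i(P)$ for $i\leq\lfloor d/2\rfloor$.
\end{enumerate}

That induced homology contributes to $g_k$ was shown in \cite{Adiprasito,ANS}, and the next lemma is a dual form of the local stress lemma \cite[Lemma~4.6]{ANS} in our range of $k$. We prove it with two Koszul complex computations. The first underlies the comparison of Betti numbers modulo a Lefschetz element in \cite{MiglioreNagel} (see also \cite{Nagel,MNZ}), and the second underlies Hochster's formula \cite{Hochster}.

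\begin{lemma}\label{lem:local}
Let $W\subseteq V$ satisfy $\widetilde H_{k-1}(\Delta_W)\neq0$, and let $J\subseteq R$ be the ideal generated by the $x_v$ with $v\notin\Nbd[W]$. Then some linear combination $y$ of the variables $x_w$, $w\in W$, has $y^k\notin J+\Theta$.
\end{lemma}

\begin{proof}
Order $V$. Let $E$ be the exterior algebra on generators $e_v$, $v\in V$, and let $e_F$ be the product of the $e_v$, $v\in F$, in increasing order. The element $\omega:=\sum_vx_ve_v$ of $R\otimes E$ has $\omega^2=0$.

\smallskip
\emph{Step 1: if $z\in\Theta_k\otimes E$ and $\omega z=0$, then $z$ is a multiple of $\omega$.}
We show that $z$ is a multiple of $\omega$ modulo $(\theta_1,\dots,\theta_j)$, by descending induction from the trivial case $j=d+1$ to $j=0$. Assume this for $j$, and work modulo $(\theta_1,\dots,\theta_{j-1})$. Then $z=\omega a+\theta_jb$, where $a$ and $b$ have coefficients of degree $k-1$. Multiplying by $\omega$ gives $\theta_j\omega b=0$, so $\omega b=0$ by (G1). Write $\theta_j=\sum_vt_vx_v$, and let $\iota$ be the $R$-linear antiderivation with $\iota(e_v)=t_v$. Then $0=\iota(\omega b)=\theta_jb-\omega\,\iota(b)$, and so $z=\omega(a+\iota(b))$.

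\smallskip
\emph{Step 2: applying Step 1 to a cocycle.}
Suppose that the lemma fails. Over $\RR$, the $k$th powers of linear forms span all forms of degree $k$. So for each $k$-element face $F$ of $\Delta_W$ there is $f_F\in J_k$ with $x_F-f_F\in\Theta$. Choose a reduced $(k-1)$-cocycle $c$ of $\Delta_W$ that is not a coboundary, and set
\[
 z:=\sum_{F\in\Delta_W,\ |F|=k}c(F)\,(x_F-f_F)\,e_Fe_{V\setminus W}\ \in\ \Theta_k\otimes E.
\]
For any face $G=\{v_0<\dots<v_r\}$ of $\Delta_W$, put $[G]:=x_Ge_Ge_{V\setminus W}$. Then
\begin{equation}\label{eq:coboundary}
 x_{v_i}e_{v_i}\,[G\setminus v_i]=(-1)^i[G].
\end{equation}
In the product $\omega z$, the terms $x_ve_v$ with $v\notin W$ are killed by $e_{V\setminus W}$, and those with $v\in W$ annihilate every $f_F$. By \eqref{eq:coboundary}, what remains is
\[
 \omega z=\sum_{G\in\Delta_W,\ |G|=k+1}\ \sum_i(-1)^ic(G\setminus v_i)\,[G]=0.
\]
By Step 1, $z=\omega a$ for some $a$. Compare the coefficients of $[F]$ in the monomial basis of $R\otimes E$, where $F=\{v_0<\dots<v_{k-1}\}\in\Delta_W$. In $z$ the coefficient is $c(F)$, since each monomial in $J$ involves a variable outside $W$. In $\omega a$, only the products in \eqref{eq:coboundary} with $G=F$ contribute. Writing $a(G)$ for the coefficient of $[G]$ in $a$, we get $c(F)=\sum_i(-1)^ia(F\setminus v_i)$. Thus $c$ is a coboundary, a contradiction.
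\end{proof}

The cycles used in \cite{ANS,Hakavuori} lie near shadow boundaries of $K$ under generic projections. We follow the same idea on the sphere of normal directions, where shadow boundaries become great spheres and no genericity is required. We use the nerve theorem \cite[Theorem~10.6]{Bjorner}: if a finite simplicial complex is covered by subcomplexes whose nonempty intersections are all contractible, then it is homotopy equivalent to the nerve of the cover.

\begin{lemma}\label{lem:separated}
Let $P_n\to K$ be as in Conjecture~\ref{conj:kalai}, and fix $s\geq1$. For all large $n$, the polytope $P_n$ has vertex sets $W_1,\dots,W_s$ satisfying the hypotheses of Theorem~\ref{mainthm}.
\end{lemma}

\begin{proof}
Write $\Delta=\partial P_n$, and let $C_v\subseteq S^{d-1}$ be the set of outer unit normals of $P_n$ at a vertex $v$. These are the maximal cells of the decomposition of $S^{d-1}$ by the normal fan. For $F\neq\varnothing$, the intersection $\bigcap_{v\in F}C_v$ is a closed cell if $F\in\Delta$, and is empty otherwise. After a barycentric subdivision, the nerve theorem gives $\bigcup_{v\in W}C_v\simeq\Delta_W$ for every $W$.

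The largest diameter of a cell $C_v$ tends to zero with $n$. Otherwise, along a subsequence, we could choose vertices converging to a point $p\in K$, each with two unit normals, such that the normals have distinct limits. Both limits would be outer normals of $K$ at $p$, which is impossible as $K$ is $C^1$.

Since $2k\leq d$, there are $k$-dimensional subspaces $L_1,\dots,L_s\subseteq\RR^d$ meeting pairwise only in $0$. Choose $0<\varepsilon<1$ so that the spheres $\Sigma_i:=L_i\cap S^{d-1}$ are more than $3\varepsilon$ apart. Take $n$ so large that every $C_v$ has diameter at most $\varepsilon$, and put
\[
 W_i:=\{v:C_v\cap\Sigma_i\neq\varnothing\}.
\]
The set $\bigcup_{v\in W_i}C_v$ contains $\Sigma_i$ and lies within $\varepsilon$ of it. Orthogonal projection to $L_i$, followed by normalization, retracts this set onto $\Sigma_i$. Hence $\widetilde H_{k-1}(\Delta_{W_i})\neq0$. If $v\in\Nbd[W_i]$, then $C_v$ meets some $C_w$ with $w\in W_i$, and so comes within $\varepsilon$ of $\Sigma_i$. By the choice of $\varepsilon$, this happens for at most one $i$.
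\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The case $s=0$ is the $g$-theorem. For $s\geq1$, apply Lemma~\ref{lem:local} to each $W_i$, obtaining an ideal $J_i$ and a linear form $y_i$. For $j\neq i$ we have $y_j\in J_i$, whereas $y_i^k\notin J_i+\Theta$. So the $y_i^k$ are linearly independent in $A=R/\Theta$, which is condition (a) of Lemma~\ref{lem:merge}. Conditions (b) and (c) hold because $x_vy_i=0$ for $v\notin\Nbd[W_i]$. That lemma and (G2) give the bound.
\end{proof}

Hakavuori notes that his bound holds whenever $P$ has nonzero affine $k$-stresses $\lambda_1,\dots,\lambda_s$ whose vertex supports $W_i$ have disjoint neighborhoods. This too follows from Lemma~\ref{lem:merge}. For the $\Theta$ given by the vertex coordinates and $\sum_vx_v$, affine $k$-stresses are degree-$k$ polynomials on $\RR^V$ that pair with $A_k$ by differentiation. Choose $q_i\in\RR^V$ supported on $W_i$ with $\lambda_i(q_i)\neq0$, and put $y_i:=\sum_vq_{i,v}x_v$. The pairing of $y_i^k$ with $\lambda_j$ is $k!\,\lambda_j(q_i)$, which is nonzero exactly when $i=j$. This gives (a), and (b) and (c) hold as above.

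\begin{proof}[Proof of part~\textup{(ii)} of Conjecture~\ref{conj:kalai}]
By Lemma~\ref{lem:separated} and Theorem~\ref{mainthm},
\[
 \liminf_{n\to\infty}\delta_k(P_n)\geq s-\dk(s)\qquad\text{for every }s.
\]
One can find $s$ monomials of degree $k+1$ in $O(s^{1/(k+1)})$ variables, so $\dk(s)=O(s^{k/(k+1)})$. The right-hand side is therefore unbounded.
\end{proof}

\section{Matroid Chow rings}\label{sec:matroid}

We end by recovering \cite[Proposition~9]{Hakavuori}. Let $a_i$ be the dimension in degree $i$ of the Chow ring of a loopless matroid $M$ of rank $r$. By \cite[Corollary~1]{FY}, this ring has a basis of monomials $x_{F_1}^{b_1}\cdots x_{F_m}^{b_m}$, where $\varnothing=F_0\subsetneq\dots\subsetneq F_m$ are flats and $0<b_j<\rk F_j-\rk F_{j-1}$.

\begin{proposition}[Hakavuori]
If $M$ has hyperplanes $H_1,\dots,H_s$ whose pairwise intersections have rank at most one, then $a_k-\dk(a_{k+1})\geq s-\dk(s)$ for $1\leq k\leq r-3$.
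\end{proposition}

\begin{proof}
The basis is closed under taking divisors, so setting all other monomials to zero defines an algebra with Hilbert function $(a_i)$. Apply Lemma~\ref{lem:merge} to it with $y_i=x_{H_i}$. The $y_i^k$ are distinct basis monomials, giving (a). If $x_Fx_{H_i}$ is a basis monomial, then $F\subseteq H_i$ and $\rk F\geq2$. This gives (b) and (c).
\end{proof}

\end{document}
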